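\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{runningexample}[theorem]{Running Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\Card}{Card}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bS}{\boldsymbol{\mathcal{S}}}
\newcommand{\couple}[2]{\left[\begin{smallmatrix} #1 \\ #2 \end{smallmatrix}\right]}

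\title{A short proof of the composition theorem\\ for regular and synchronized sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Charlier, Cisternino and Stipulanti proved in 2020 that, over any semiring, summing a recognizable series along a synchronized relation with finite images yields a recognizable series. They deduced that, in abstract numeration systems, a regular sequence evaluated along a synchronized sequence is again regular. We prove these results in full generality from a single identity, obtained by sorting the words of a language according to their last letter. The proof needs no analysis of paths, no removal of transitions and no closure property of recognizable series. The same identity gives their enumeration theorem and their kernel characterizations of regular sequences.
\end{abstract}

\bigskip
\hrule
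\bigskip

\section{Introduction}

A finite automaton can describe a sequence $f$ in several ways. It can output $f(n)$ after reading the digits of $n$, which gives the automatic sequences of Cobham~\cite{Cobham}. It can compute $f(n)$ by means of weights, which gives the regular sequences of Allouche and Shallit~\cite{AS}. It can also read $n$ and $f(n)$ in parallel, which gives the synchronized sequences of Carpi and Maggi~\cite{CM}. All three notions make sense in the abstract numeration systems of Lecomte and Rigo~\cite{LR}, where the integers are represented by the words of an arbitrary infinite regular language.

Charlier, Cisternino and Stipulanti~\cite{CCS} developed the theory of regular and synchronized sequences in that setting, in any dimension and over any semiring. Their paper culminates in a composition theorem: if $R$ is a synchronized relation under which every word has finitely many images, and if $S$ is a recognizable series, then the series
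\[
	S\circ R\colon u\mapsto\sum_{v\colon uRv}(S,v)
\]
is recognizable. It follows that $g\circ f$ is regular whenever $f$ is synchronized and $g$ is regular.

The difficulty is that $v$ may be longer than $u$, so that an automaton reading $u$ must account for letters of $v$ facing no letter of $u$. The proof in~\cite[Section~9.2]{CCS}, which extends a construction of~\cite{CCSPisot}, normalizes automata for $R$ and $S$, forms their product and adds a state whose outgoing weights are sums over paths. It then requires three lemmas on paths, a proof that the new weights are well defined, and separate arguments for $|v|\le|u|$ and for $|v|>|u|$, the empty word being set apart. One may instead follow the classical route of Nivat~\cite{Nivat}, with the tools of~\cite{Sakarovitch}: take an inverse image under a morphism, restrict it to a regular language, and take a direct image under a second morphism. This calls for three closure theorems. Moreover, the second morphism is erasing, so the same difficulty comes back as the removal of $\varepsilon$-transitions over a semiring without infinite sums.

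In this paper, we avoid both constructions. We write down the sum defining $S\circ R$ not only for the padded graph of $R$, but also for each of its finitely many right quotients. Removing the last letter shows that these sums satisfy a linear recurrence, which is Identity~\eqref{Eq:Rec} below, and this is the whole proof. Since words are padded on the left, the recurrence never meets the surplus letters of $v$. They only contribute to the initial values, on which nothing is required.

The tools are classical. Proving recognizability by means of a finite family of series satisfying a linear recurrence is the stable submodule method of~\cite[Chapter~1]{BR}. Rigo~\cite{Rigo} applied it, with series indexed by the quotients of a language, to the value function of an abstract numeration system. Right quotients of the numeration language are used in~\cite[Section~5]{CCS} to study kernels. Our contribution is the observation that the right quotients of the padded graph settle the composition theorem in one step.

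The paper has four further sections. Section~\ref{Sec:Prelim} fixes the notation. Section~\ref{Sec:Main} contains the proof of the composition theorem, which is Theorem~\ref{The:Main}. In Section~\ref{Sec:Seq}, we translate it to sequences and we recover the enumeration theorem of~\cite{CCS}. In Section~\ref{Sec:Kernel}, we obtain the three kernel characterizations of~\cite{CCS} from the case where $R$ is an identity relation. No result of~\cite{CCS} is assumed. Its section numbers are quoted from the arXiv version.

\section{Preliminaries}
\label{Sec:Prelim}

Alphabets are finite, $\varepsilon$ is the empty word, and $\K$ is a semiring, not necessarily commutative. The \emph{right quotients} of a language $X$ are the languages $Xy^{-1}=\{z\colon zy\in X\}$, where $y$ is a word. They satisfy $(Xy^{-1})x^{-1}=X(xy)^{-1}$. A regular language $X$ has finitely many right quotients: in a finite automaton accepting $X$, the set of states from which $y$ is accepted determines $Xy^{-1}$.

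\subsection{Formal series}

A \emph{series} is a map $S\colon A^*\to\K,\ u\mapsto (S,u)$. A \emph{linear representation} of $S$ of dimension $r$ consists of a row $\lambda\in\K^{1\times r}$, a monoid morphism $\mu\colon A^*\to\K^{r\times r}$ and a column $\gamma\in\K^{r\times 1}$ with $(S,u)=\lambda\mu(u)\gamma$ for every word $u$. A series having one is \emph{$\K$-recognizable}. We use this definition in the following form.

\begin{lemma}
\label{Lem:Rec}
Let $V\colon A^*\to\K^{1\times m}$ and $M\colon A\to\K^{m\times m}$ satisfy $V(ua)=V(u)M(a)$ for all $u\in A^*$ and $a\in A$. Then $u\mapsto V(u)\eta$ is $\K$-recognizable for every $\eta\in\K^{m\times 1}$.
\end{lemma}

\begin{proof}
Extend $M$ to a morphism. By induction, $V(u)\eta=V(\varepsilon)M(u)\eta$.
\end{proof}

\subsection{Synchronized relations}

Let $A$ and $B$ be alphabets not containing the symbol $\$$, and write $A_\$=A\cup\{\$\}$ and $B_\$=B\cup\{\$\}$. A pair $(u,v)\in A^*\times B^*$ is encoded by the word
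\[
	\couple{u}{v}^{\$}=\couple{\$^{\ell-|u|}u}{\$^{\ell-|v|}v}\in(A_\$\times B_\$)^*,
	\qquad \ell=\max\{|u|,|v|\}.
\]
It is decoded by the morphisms $\pi_1\colon(A_\$\times B_\$)^*\to A^*$ and $\pi_2\colon(A_\$\times B_\$)^*\to B^*$, which keep the upper and the lower row respectively and erase $\$$. The \emph{padded graph} of a relation $R\colon A^*\to B^*$ is the language
\[
	G=\big\{\couple{u}{v}^{\$}\colon uRv\big\},
\]
and $R$ is \emph{synchronized} if $G$ is regular. We say that $R$ has \emph{finite images} if $\{v\colon uRv\}$ is finite for every $u\in A^*$. In this case, the \emph{composition} of $R$ with a series $S\colon B^*\to\K$ is the series $S\circ R\colon A^*\to\K$ given by
\[
	(S\circ R,u)=\sum_{v\colon uRv}(S,v)=\sum_{\substack{z\in G\\ \pi_1(z)=u}}(S,\pi_2(z)).
\]

\begin{runningexample}
To allow a comparison, we borrow the example of~\cite[Section~9.2]{CCS}. Let $A=B$ have eight letters, let $D\subset A$ have two, and let $(S,v)$ be the length of the longest suffix of $v$ lying in $D^*$. A linear representation of $S$ over $\N$ is
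\[
	\lambda=\begin{pmatrix}0&1\end{pmatrix},\quad
	\mu(b)=\begin{pmatrix}1&0\\1&1\end{pmatrix}\text{ if }b\in D,\quad
	\mu(b)=\begin{pmatrix}0&0\\0&1\end{pmatrix}\text{ if }b\notin D,\quad
	\gamma=\begin{pmatrix}1\\0\end{pmatrix}.
\]
Let $uRv$ mean that $|u|$ and $|v|$ differ by at most $1$. This relation has finite images. It is synchronized because $G=\{\varepsilon\}\cup C(A\times A)^*$, where $C$ is the set of all letters of $A_\$\times A_\$$ other than $\couple{\$}{\$}$.
\end{runningexample}

\subsection{Abstract numeration systems}

An \emph{abstract numeration system} $\mathcal{S}$ is given by an infinite regular language over a totally ordered alphabet. Its words, listed by increasing length and lexicographically within each length, are denoted $\rep_{\mathcal{S}}(0),\rep_{\mathcal{S}}(1),\ldots$

Let $\bS=(\mathcal{S}_1,\ldots,\mathcal{S}_d)$ be a tuple of such systems. For $\bn\in\N^d$, the word $\rep_{\bS}(\bn)$ is obtained by stacking the words $\rep_{\mathcal{S}_i}(n_i)$, the shorter ones being padded on the left with a new symbol $\#$. Its letters lie in the alphabet $\bA$ of all columns that are not entirely made of $\#$. The map $\rep_{\bS}$ is a bijection from $\N^d$ onto a regular language $\bL\subseteq\bA^*$, with inverse $\val_{\bS}$. We also fix a second tuple $\bS'$, of dimension $d'$ and with alphabet $\bA'$.

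\begin{definition}[\cite{CCS}]
A sequence $f\colon\N^d\to\K$ is \emph{$(\bS,\K)$-regular} if the series $S_f\colon\bA^*\to\K$, equal to $f\circ\val_{\bS}$ on $\bL$ and to $0$ elsewhere, is $\K$-recognizable. A set $E\subseteq\N^d$ is \emph{$\bS$-recognizable} if $\rep_{\bS}(E)$ is regular. A sequence $f\colon\N^d\to\N^{d'}$ is \emph{$(\bS,\bS')$-synchronized} if its graph is recognizable for the $(d+d')$-tuple $(\bS,\bS')$.
\end{definition}

\section{Composing a synchronized relation with a recognizable series}
\label{Sec:Main}

\begin{theorem}
\label{The:Main}
If $R\colon A^*\to B^*$ is a synchronized relation with finite images and $S\colon B^*\to\K$ is $\K$-recognizable, then $S\circ R$ is $\K$-recognizable.
\end{theorem}

\begin{proof}
Take a linear representation $(\lambda,\mu,\gamma)$ of $S$, and let $\mu(\$)$ be the identity matrix. Let $Q$ be the finite set of right quotients of the padded graph $G$. For $X\in Q$ and $u\in A^*$, define the row vector
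\begin{equation}
\label{Eq:Def}
	V_X(u)=\sum_{\substack{z\in X\\ \pi_1(z)=u}}\lambda\mu(\pi_2(z)).
\end{equation}
This sum is finite: if $X=Gy^{-1}$, then the words $zy$ encode distinct images under $R$ of the single word $u\pi_1(y)$.

Let $a\in A$. Every $z\in X$ is a prefix of a word of $G$, so its upper row lies in $\$^*A^*$. Hence $\pi_1(z)=ua$ if and only if $z=z'\couple{a}{b}$ with $b\in B_\$$ and $\pi_1(z')=u$. Sorting the words $z$ according to $b$ gives
\begin{equation}
\label{Eq:Rec}
	V_X(ua)=\sum_{b\in B_\$}V_{X\couple{a}{b}^{-1}}(u)\,\mu(b).
\end{equation}
Thus the row $V(u)=(V_X(u))_{X\in Q}$ satisfies $V(ua)=V(u)M(a)$, where the block $(Y,X)$ of $M(a)$ is the sum of the matrices $\mu(b)$ over all $b\in B_\$$ with $X\couple{a}{b}^{-1}=Y$. Since $(S\circ R,u)=V_G(u)\gamma$, Lemma~\ref{Lem:Rec} applies.
\end{proof}

\begin{runningexample}
Here $Q=\{G,\{\varepsilon\},\emptyset\}$, with $G\couple{a}{b}^{-1}=G$ and $G\couple{a}{\$}^{-1}=\{\varepsilon\}$ for $a,b\in A$. Identity~\eqref{Eq:Rec} reads
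\[
	V_G(ua)=V_G(u)N+V_{\{\varepsilon\}}(u),\qquad V_{\{\varepsilon\}}(ua)=0,
	\qquad\text{where } N=\sum_{b\in A}\mu(b)=\begin{pmatrix}2&0\\2&8\end{pmatrix}.
\]
The initial values are $V_{\{\varepsilon\}}(\varepsilon)=\lambda$ and $V_G(\varepsilon)=\lambda+\lambda N=(2,9)$. For $|u|=1,2,3$, we get $V_G(u)=(22,73)$, $(190,584)$ and $(1548,4672)$. The coefficients $2$, $22$, $190$, $1548$ of $S\circ R$ agree with those found in~\cite{CCS}.
\end{runningexample}

\begin{remark}
The proof is effective, since $V_X(\varepsilon)$ is a sum over the finite language $X\cap(\{\$\}\times B)^*$. If $G$ is given by a deterministic automaton with $n$ states, then $Q$ has at most $2^n$ elements. When size matters, one can use instead the languages $X_q$ of the words leading from the initial state to a co-accessible state $q$. Each $X_q$ is contained in a right quotient of $G$, while $G$ and all $X_q\couple{a}{b}^{-1}$ are disjoint unions of such languages. The same argument then gives a representation of dimension at most $nr$, where $r$ is the dimension of $(\lambda,\mu,\gamma)$.
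\end{remark}

\section{Applications to $(\bS,\K)$-regular sequences}
\label{Sec:Seq}

For $E\subseteq\N^{d+d'}$, let $R_E\colon\bA^*\to(\bA')^*$ be the relation made of the pairs $(\rep_{\bS}(\bn),\rep_{\bS'}(\bn'))$ with $\couple{\bn}{\bn'}\in E$. Its padded graph becomes $\rep_{(\bS,\bS')}(E)$ when each $\$$ is rewritten as a column of symbols $\#$. Such columns belong neither to $\bA$ nor to $\bA'$, so this is a one-to-one renaming of letters. Therefore $R_E$ is synchronized whenever $E$ is $(\bS,\bS')$-recognizable.

\subsection{Composing synchronized and regular sequences}

\begin{theorem}
Let $f\colon\N^d\to\N^{d'}$ be $(\bS,\bS')$-synchronized and let $g\colon\N^{d'}\to\K$ be $(\bS',\K)$-regular. Then $g\circ f$ is $(\bS,\K)$-regular.
\end{theorem}

\begin{proof}
Let $E$ be the graph of $f$. Under $R_E$, the word $\rep_{\bS}(\bn)$ has the single image $\rep_{\bS'}(f(\bn))$, and the words outside $\bL$ have none. Hence $S_{g\circ f}=S_g\circ R_E$, which is $\K$-recognizable by Theorem~\ref{The:Main}.
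\end{proof}

\subsection{Enumerating recognizable properties}

Let $\N_\infty$ be the semiring $\N\cup\{\infty\}$, where $0\cdot\infty=\infty\cdot 0=0$. In~\cite[Section~7.2]{CCS}, the next statement is deduced from two results of Charlier, Rampersad and Shallit~\cite{CRS}. Here it is the case of a constant series.

\begin{theorem}
Let $E\subseteq\N^{d+d'}$ be $(\bS,\bS')$-recognizable. Then the sequence
\[
	f\colon\N^d\to\N_\infty,\ \bn\mapsto\Card\{\bn'\in\N^{d'}\colon\couple{\bn}{\bn'}\in E\}
\]
is $(\bS,\N_\infty)$-regular. It is $(\bS,\N)$-regular if it never takes the value $\infty$.
\end{theorem}

\begin{proof}
Let $R=R_E$ and let $S$ be the constant series $1$, represented by $\lambda=\mu(b)=\gamma=1$. If $f$ never takes the value $\infty$, then $S_f=S\circ R$ and Theorem~\ref{The:Main} applies with $\K=\N$. In general, read~\eqref{Eq:Def} as $V_X(u)=\Card\{z\in X\colon\pi_1(z)=u\}\in\N_\infty$. Identity~\eqref{Eq:Rec} then expresses the cardinality of a finite disjoint union, so it still holds. By Lemma~\ref{Lem:Rec}, the series $S_f=V_G$ is $\N_\infty$-recognizable.
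\end{proof}

\section{Characterizations through the $\bS$-kernel}
\label{Sec:Kernel}

In this section only, we adopt the working hypothesis of~\cite{CCS}:
\begin{equation}
\tag{WH}
	\text{every prefix of a word of $\bL$ belongs to $\bL$.}
\end{equation}
We let scalars act on sequences from the right. The side is irrelevant for commutative $\K$, and Remark~\ref{Rem:Side} shows that it is forced in general.

\begin{definition}[\cite{CCS}]
For $f\colon\N^d\to\K$ and $\bw\in\bA^*$, let $f\circ\bw$ be the sequence $\bn\mapsto(S_f,\rep_{\bS}(\bn)\bw)$. These sequences form the \emph{$\bS$-kernel} $\ker_{\bS}(f)$. A submodule of $\K^{\N^d}$ is \emph{stable} if all the linear maps $f\mapsto f\circ\bw$ send it into itself.
\end{definition}

\begin{theorem}[WH]
\label{The:Kernel}
For $f\colon\N^d\to\K$, the first three conditions below are equivalent, and the fourth implies them. All four are equivalent if $\K$ is finite or is a commutative ring.
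\begin{enumerate}
\item The sequence $f$ is $(\bS,\K)$-regular.
\item Some stable finitely generated submodule of $\K^{\N^d}$ contains $f$.
\item There are sequences $f_1=f,f_2,\ldots,f_m$ such that every $f_j\circ\ba$, with $\ba\in\bA$, is a linear combination of $f_1,\ldots,f_m$.
\item The submodule spanned by $\ker_{\bS}(f)$ is finitely generated.
\end{enumerate}
\end{theorem}

\begin{proof}
$1\Rightarrow2$. Let $(\lambda,\mu,\gamma)$ represent $S_f$. For each right quotient $X$ of $\bL$, put $V_X(\bu)=\lambda\mu(\bu)$ if $\bu\in X$, and $V_X(\bu)=0$ otherwise. This is~\eqref{Eq:Def} for the identity relation on $\bL$, and~\eqref{Eq:Rec} becomes $V_X(\bu\ba)=V_{X\ba^{-1}}(\bu)\mu(\ba)$. So the row $V=(V_X)_X$ satisfies $V(\bu\bw)=V(\bu)M(\bw)$ for some morphism $M$. By (WH), it vanishes outside $\bL$. The row of sequences $F=V\circ\rep_{\bS}$ therefore satisfies, componentwise,
\[
	(F\circ\bw)(\bn)=V(\rep_{\bS}(\bn)\bw)=F(\bn)M(\bw).
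\]
Its components span a stable submodule, which contains $f$ since $f(\bn)=V_{\bL}(\rep_{\bS}(\bn))\gamma$.

$2\Rightarrow3$. Add $f$ to a finite set of generators.

$3\Rightarrow1$. Let $V(\bu)$ be the row of the coefficients $(S_{f_j},\bu)$. Condition 3 provides matrices $M(\ba)$ with $V(\bu\ba)=V(\bu)M(\ba)$ for $\bu\in\bL$. For $\bu\notin\bL$, both sides vanish by (WH). Now apply Lemma~\ref{Lem:Rec}.

$4\Rightarrow2$. We have $f=f\circ\varepsilon$, and (WH) gives $(f\circ\bv)\circ\bu=f\circ\bu\bv$. So the span of the kernel contains $f$ and is stable.

Finally, assume Conditions 1 to 3. If $\K$ is finite, so is the submodule in Condition 2, and hence so is the kernel. If $\K$ is a commutative ring, we use the usual Noetherian argument. The finitely many coefficients in Condition 3 generate a subring $\K_0$, which is Noetherian by Hilbert's basis theorem. By induction on $|\bw|$, every $f\circ\bw$ lies in the $\K_0$-span of $f_1,\ldots,f_m$. The $\K_0$-span of the kernel thus has a finite generating set, and this set also generates its $\K$-span.
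\end{proof}

\begin{remark}
\label{Rem:Side}
In~\cite{CCS}, scalars are written on the left. For noncommutative $\K$, Theorem~\ref{The:Kernel} can fail with that convention. Take $d=1$ and $\bL=\{x,y\}^*$, let $\K=\N\langle x,y\rangle$ be the semiring of polynomials in two noncommuting variables, and let $f(n)$ be the mirror image of $\rep_{\bS}(n)$, viewed as a monomial. Then $f\circ a=af$ for $a\in\{x,y\}$, so the left module $\K f$ is stable.

Suppose that $(\lambda,\mu,\gamma)$ represents $S_f$, so that $y^mx^n=\sum_i(\lambda\mu(x^n))_i(\mu(y^m)\gamma)_i$ for all $m,n$. For each $n$, choose an index $i_n$ and words $p_n$ and $q_n$, occurring in $(\lambda\mu(x^n))_{i_n}$ and $(\mu(y^n)\gamma)_{i_n}$ respectively, such that $p_nq_n=y^nx^n$. Take $n<m$ with $i_n=i_m$. As terms cannot cancel in $\K$, we get $p_nq_m=y^mx^n$. Now $p_n$ is a common prefix of $y^nx^n$ and $y^mx^n$, and $q_m$ is a common suffix of $y^mx^m$ and $y^mx^n$. Both have length at most $n$, whence $m+n\le 2n$, a contradiction.
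\end{remark}

\end{document}
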